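\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dds}{\frac{\mathrm d}{\mathrm ds}}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\bar\theta}
\newcommand{\br}{\bar\rho}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sN}{\mathsf N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
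\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}

\title{\bfseries Optimal Decay of $L^p$ Perturbations of Planar Viscous Contact Waves for the Three-Dimensional Full Compressible Navier--Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Optimal decay rates are established for three-dimensional perturbations of planar viscous contact waves in the whole space. The background is an exact planar solution with large integrable data, so it may carry large acoustic diffusion waves. For perturbations of small energy in $H^2\cap W^{2,p}$, $1<p\le2$, the velocity and the pressure decay in every $L^r$, $2\le r\le\infty$, at the rate of the heat equation. The density and the temperature lose exactly the factor $t^{1/2}$. Matching lower bounds are proved. For $p=2$ the uniform rate $t^{-1/20}$ of Li and Liu becomes $t^{-1/4}$ under the same hypotheses, and as $p\to1$ the rate tends to $t^{-1}$.
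\end{abstract}

\section{Introduction}

We consider a viscous, heat-conducting ideal gas in $\R^3$:
\begin{equation}\label{NS}
\begin{cases}
D_t\rho+\rho\Div u=0,\\
\rho D_tu+\nabla P=\cL u,\\
c_v\rho D_t\theta+P\Div u=\kappa\Delta\theta+Q(\nabla u).
\end{cases}
\end{equation}
Here $D_t=\pa_t+u\cdot\nabla$, $P=R\rho\theta$, $c_v=R/(\gamma-1)$, and
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\Div,\qquad
Q(\nabla u)=\tfrac\mu2|\nabla u+\nabla u^\top|^2+\lambda(\Div u)^2 .
\]
The constants satisfy $R,\mu,\kappa>0$, $2\mu+3\lambda\ge0$ and $\gamma>1$. We put $\nu=2\mu+\lambda$ and $c_p=\gamma c_v$. As $x_1\to\pm\infty$ the solution tends to $(\rho_\pm,u_*e_1,\theta_\pm)$, where $R\rho_\pm\theta_\pm=P_*$ and $\delta=|\theta_+-\theta_-|>0$.

In one dimension, viscous contact waves are stable under small perturbations \cite{HMX,HXY,HLM,LWX} and under large ones \cite{HW,LL1}. Duan, Huang, Li and Xu \cite{DHLX} treated the channel $\R\times\mathbb T^2$.

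Two recent papers concern $\R^3$. Li and Liu \cite{LL3} proved that the large planar solutions of \cite{LL1} are stable under perturbations of small energy, with the uniform rate $t^{-1/20}$. Huang, Li, Wu and Xu \cite{HLWX} considered small $H^4$ perturbations of the planar solution that starts exactly from a weak contact profile. They obtained the rate $t^{-1/4+C\sqrt\delta}$ for the density and temperature, and $t^{-1/2+C\sqrt\delta}$ for the velocity and pressure. In both papers the energy is allowed to grow like a small power of $t$, and localized data give no better rate.

We determine the optimal rates for every background in \cite{LL3} and for the range of data classes $1<p\le2$.

\subsection{The planar background}

The viscous contact wave $\bar Q=(\br,\bar u,\bt)$ is given by $R\br\bt=P_*$, $\bar u=u_*+\frac{\kappa R}{c_pP_*}\pa_1\bt$ and
\[
(\pa_t+u_*\pa_1)\bt=\frac{\kappa R}{c_pP_*}\bigl(\bt\pa_1^2\bt-(\pa_1\bt)^2\bigr),\qquad\bt(\pm\infty,t)=\theta_\pm,
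\]
where $\bt$ is self-similar of width $\sqrt{1+t}$. Take planar data $(\rho^b_0,u^b_0,\theta^b_0)=\bar Q(\cdot,0)+e_0$ with $e_0=(e_\rho,e_u,e_\theta)\in L^1(\R)\cap(H^3\times H^2\times H^2)$. Let $Q_0\in\R^3$ be their excess of volume, momentum and energy over the contact wave, in mass coordinates and in the frame moving with speed $u_*$. Assume, for some $A\ge1$, that
\begin{equation}\label{pdata}
\|e_\rho\|_{H^1}+\|e_u\|_{L^2}^2+|Q_0|+\int_\R\Bigl(\frac{\theta_0^b}{\bt}-\log\frac{\theta^b_0}{\bt}-1\Bigr)\dd x_1\le A,\qquad\rho_0^b,\theta_0^b\ge A^{-1}.
\end{equation}
By \cite[Theorem~1.1]{LL1}, for $\delta\le\delta_0(A)$ there is a global planar solution $(\rho_b,u_be_1,\theta_b)$ with these data. Its density and temperature lie between positive constants, and
\begin{equation}\label{prate}
\|(\rho_b,u_b,\theta_b)(t)-\bar Q(t)\|_{L^\infty}\le C(1+t)^{-1/2}.
\end{equation}

\subsection{Main results}

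Write
\[
q=(\phi,\psi,\zeta)=(\rho-\rho_b,\,u-u_be_1,\,\theta-\theta_b),\qquad\Pi=P-P_b,\qquad q_0=q(0).
\]
A solution is strong if, on bounded time intervals, $q\in C_tH^2$, $(\psi,\zeta)\in L^2_tH^3$, $q_t\in L^2_tH^1$, and $\rho,\theta$ have positive lower bounds.

\begin{theorem}[Decay]\label{T1}
Let \eqref{pdata} hold and $0<\delta\le\delta_0(A)$, where $\delta_0(A)$ depends only on $A$, the physical constants and $(\rho_-,\theta_-)$. For every $M_0\ge1$ there is $\epsilon_0>0$, depending on the background and $M_0$, with the following property. If $q_0\in H^2(\R^3)$ and
\begin{equation}\label{data}
\|\nabla^2(\phi_0,\psi_0)\|_{L^2}+\|\nabla\zeta_0\|_{L^2}\le M_0,\qquad M_0^{-1}\le\theta_0^b+\zeta_0\le M_0,\qquad\|q_0\|_{L^2}\le\epsilon_0,
\end{equation}
then \eqref{NS} has a unique global strong solution. If $1<p\le2$ and $\epsilon_p=\|q_0\|_{H^2}+\|q_0\|_{W^{2,p}}$ is finite, then for $t\ge0$ and $2\le r\le\infty$,
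\begin{align}
\|(\psi,\Pi)(t)\|_{L^r}&\le C\epsilon_p(1+t)^{-\frac32(\frac1p-\frac1r)},\label{R1}\\
\|(\phi,\zeta)(t)\|_{L^r}&\le C\epsilon_p(1+t)^{\frac12-\frac32(\frac1p-\frac1r)},\label{R2}\\
\|\nabla(\psi,\Pi)(t)\|_{L^2}&\le C\epsilon_p(1+t)^{-\frac12-\frac32(\frac1p-\frac12)}.\label{R3}
\end{align}
For $p=2$, $C$ depends only on the background and $M_0$. For $p<2$ it depends also on $p$ and on an upper bound for $\epsilon_p$.
\end{theorem}

\begin{theorem}[Optimality]\label{T2}
For each background of Theorem~\ref{T1} there are $c,t_1,\epsilon_*>0$ with the following property. For every $1\le p\le2$, $0<\epsilon\le\epsilon_*$ and $t\ge t_1$ there is $q_0\in C_c^\infty(\R^3)$ with $\epsilon_p\le\epsilon$ whose solution satisfies
\[
\min\bigl\{\|\psi(t)\|_{L^r},\ t^{-\frac12}\|\phi(t)\|_{L^r},\ t^{-\frac12}\|\zeta(t)\|_{L^r}\bigr\}\ge c\,\epsilon\,t^{-\frac32(\frac1p-\frac1r)}\qquad(2\le r\le\infty).
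\]
\end{theorem}

\begin{remark}[Comparison and thresholds]
The hypotheses for $p=2$ are those of \cite[Theorem~1.1]{LL3}. The uniform rate $t^{-1/20}$ there becomes $t^{-1/4}$ for $(\phi,\zeta)$ and $t^{-3/4}$ for $(\psi,\Pi)$. In general the uniform rates are $t^{\frac12-\frac3{2p}}$ and $t^{-\frac3{2p}}$.

Two thresholds follow. For $p\le\frac32$ the solution approaches the contact wave itself at the planar rate \eqref{prate}, and this bound fails for larger $p$. The $L^2$ norm of $q$ is controlled by $\epsilon_p$ for $p\le\frac65$. For $p>\frac65$, data with arbitrarily small $\epsilon_p$ produce arbitrarily large $L^2$ norms.
\end{remark}

\begin{remark}[Scope]
For $q_0\in W^{2,1}\cap H^2$, Theorem~\ref{T1} gives the uniform rates $t^{-1+\iota}$ and $t^{-3/2+\iota}$ for every $\iota>0$. By Theorem~\ref{T2} the exponents $1$ and $\frac32$ cannot be exceeded. We do not prove that they are attained. Smallness of $\delta$ is used only in the results quoted from \cite{LL1,LL3} and in Section~\ref{s:bg}.
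\end{remark}

\subsection{Difficulties and method}

At time $t$ and length $\sqrt t$ the flow has Mach number $t^{-1/2}$. The contact layer and the two acoustic diffusion waves are scale invariant, and the acoustic waves are not small. An energy estimate therefore loses a fixed factor on each dyadic time interval.

\paragraph{Estimates on a dyadic interval.}
We split off the corrugation $f$ of the contact layer, following the entropy decomposition of \cite{LL3}; see also the weighted entropy of \cite{HLWX}. We subtract from the velocity the thermal expansion flow of $f$, as Alazard \cite{Al} does at low Mach number. Derivatives are estimated through powers of the acoustic operator, as in M\'etivier and Schochet \cite{MS}, with a cross term of Kawashima's type \cite{Ka}. Two singular terms remain, both products of $f$ with a pressure gradient. They are controlled by local decay of sound in the layer. This comes from the monotonicity of the profile, through a multiplier of the kind used in \cite{PV,Fo}.

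\paragraph{Decay by duality.}
For each transverse frequency $k$ we test the solution at time $t$ against solutions of three backward model problems. Times before $t/L$ contribute a negative power of $L$. On $[t/L,t]$ the interactions are negligible, with one exception: for $|k|t^{3/4}\ll1$, sound resonates with the diffusion wave of its own family. The scale $|k|\sim t^{-3/4}$ was identified in \cite{LL3}. We solve the resonance by the Hopf--Cole transformation, at the cost of a factor $\log L$. For each $k$ only boundedly many dyadic intervals escape this argument, so no power of $t$ is lost.

Section~\ref{s:basic} contains two linear estimates, and Section~\ref{s:bg} sharpens the known bounds for the background. Sections~\ref{s:eq} and~\ref{s:low} carry out the two steps above. The theorems are proved in Section~\ref{s:proof}.

\section{Scaling and basic estimates}\label{s:basic}

\subsection{Notation}

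After a Galilean transformation, a change of units and a reflection, we have $u_*=0$, $R=P_*=1$ and $\theta_-<\theta_+$. Put
\[
d=\kappa/c_p,\qquad\nu_*=\tfrac12\bigl(\nu+(\gamma-1)d\bigr),\qquad c_\sigma=\sigma\sqrt{\gamma\theta_\sigma}\quad(\sigma=\pm).
\]
From now on $t$ stands for $1+t$, so the initial time is $1$. After a translation, $\bt=\hat\theta(x_1/\sqrt t)$, $\br=1/\bt$ and $\bar u=d\bt'$. On functions of $(x_1,t)$ a prime denotes $\pa_1$. The function $h=(\log\hat\theta)'$ satisfies
\begin{equation}\label{prof}
h'(\xi)=-\xi h(\xi)/(2d\hat\theta(\xi)).
\end{equation}
Hence $\hat\theta'$ is positive, has Gaussian decay, and $|\hat\theta^{(j+1)}|\le C_j\langle\xi\rangle^j\hat\theta'$. Put
\[
\chi=\hat\theta'(x_1/\sqrt t)^{1/2},\qquad\omega=\chi/\langle x_1/\sqrt t\rangle,\qquad\cA=-\Div(\bt\nabla\,\cdot\,).
\]

We write $\|\cdot\|$ for the $L^2$ norm, $\ip\cdot\cdot$ for the real part of the $L^2$ product, and $\|h\|_{H^j_a}=\sum_{|\alpha|\le j}\|a\,\pa^\alpha h\|$. The subscript $\perp$ refers to the directions $2,3$. A \emph{fiber} is the Fourier transform in $x_\perp$ at a fixed $k\in\R^2$. On a fiber, $\nabla=(\pa_1,ik)$, norms are taken in $x_1$, and hats are usually omitted. Products with functions of $x_1$ are estimated by
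\begin{equation}\label{agm}
\|h\|^2_{L^2_{x_\perp}L^\infty_{x_1}}\le2\|h\|\|\pa_1h\|,\qquad\|ah\|_{H^j}\le C\bigl(\|a\|_{L^\infty}+\|a'\|_{H^{j-1}(\R)}\bigr)\|h\|_{H^j}\quad(j\ge1).
\end{equation}
Constants may depend on the background. Energy identities are justified by the usual mollification.

To \emph{rescale by $S$} means to replace $(x,t)$ by $(\sqrt Sx,St)$ and to multiply velocities by $\sqrt S$. The contact wave is unchanged. With $\e=S^{-1/2}$, \eqref{NS} becomes
\begin{equation}\label{NSe}
\begin{gathered}
D_t\log\rho+\Div u=0,\qquad D_tu+\e^{-2}\theta\nabla\log P=\rho^{-1}\cL u,\\
c_vD_t\log\theta+\Div u=P^{-1}(\kappa\Delta\theta+\e^2Q).
\end{gathered}
\end{equation}
For a triple $Z=(\varrho,w,\vartheta)$ we always write
\[
\pi=\varrho+\vartheta,\qquad\eta=(c_v\vartheta-\varrho)/c_p,\qquad\text{so that}\qquad\vartheta=\eta+\pi/c_p,\quad\varrho=\pi/\gamma-\eta .
\]
Finally, $J=(1-\e^2\Delta)^{-1/2}$. Its symbol gives
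\begin{equation}\label{J}
\|\e Jh\|_{H^j}\le\|h\|_{H^{j-1}},\qquad\|(1-J)h\|_{H^j}\le\e\|Jh\|_{H^{j+1}} .
\end{equation}
Its kernel has first moment $O(\e)$, so $\|[J,\bt]h\|_{H^j}\le C\e\|h\|_{H^j}$ for $1\le t\le2$.

\subsection{Energy and local decay}

On $\R^n\times[1,2]$, with $0<\e\le1$ and $\|u_b\|_{H^3(\R)}\le C$, consider
\begin{equation}\label{P}
\begin{cases}
\varrho_t+(u_be_1+\psi)\cdot\nabla\varrho+\e^{-1}\Div(w+g)=G_1,\\
w_t+\e^{-1}\bt\nabla\pi-\bt\cL w=G_2,\\
c_v\vartheta_t+\e^{-1}\Div(w+g)+\kappa\cA\vartheta=G_3 .
\end{cases}
\end{equation}
We allow $n=3$ with $s\in\{1,2\}$, or $n=1$ with $s=3$ and $g=0$. We assume $\psi=0$ unless $s=2$. Put
\begin{gather*}
\sD=\|(J\varrho,w,\vartheta)\|_{H^{s+1}}+\e^{-1/2}\|\nabla\pi\|_{H^{s-1}_\omega},\qquad
\sG=\e^{-1/2}\bigl(\|g\|_{H^{s+1}_{1/\omega}}+\|\e g_t\|_{H^s_{1/\omega}}\bigr),\\
\mathsf B=\|Z\|_{H^s}+\|G_1\|_{H^s}+\|(G_2,G_3)\|_{H^{s-1}}+\|\psi\|_{H^3}\|\varrho\|_{H^s}+\sG,
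\end{gather*}
where the last term of $\sD$ is omitted if $n=1$. For every $\iota>0$ and all small $\e$,
\begin{equation}\label{int}
\|Z\|_{H^s}\le\iota\sD+C_\iota\|Z\|.
\end{equation}

\begin{lemma}\label{L:en}
There is a quadratic form $\sE\asymp\|Z\|^2_{H^s}+\|g\|_{H^s}^2$ such that $\dot\sE+c\sD^2\le C\mathsf B^2$. The constants are independent of $\e$. If $\psi=0$, the same holds on each fiber, uniformly in $k$.
\end{lemma}

\begin{proof}
Put $D=\Div w$ and $\Omega=\curl(\br w)$. By ellipticity,
\[
\sE_0=\int(\varrho^2+\br|w|^2+c_v\vartheta^2)+\ip{\cA^s\varrho}{\varrho}+c_v\ip{\cA^s\vartheta}{\vartheta}+\ip{\cA^{s-1}D}D+\|\Omega\|^2_{H^{s-1}}
\]
is equivalent to $\|Z\|_{H^s}^2$. Up to terms of order at most two in $w$, we have
\[
D_t-\e^{-1}\cA\pi+\nu\cA D=\Div G_2,\qquad\Omega_t+\mu\cA\Omega=\curl(\br G_2).
\]
In $\dot\sE_0$ the terms with the factor $\e^{-1}$ cancel, except for $2\e^{-1}(\ip{\nabla\pi}g-\ip{\cA^s\pi}{\Div g})=O(\sG\sD)$. The transport term costs $C(1+\|\psi\|_{H^3})\|\varrho\|^2_{H^s}$ by the usual commutator estimate. Hence
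\[
\dot\sE_0+c\|(w,\vartheta)\|^2_{H^{s+1}}\le C(\mathsf B^2+\sG\sD).
\]

Next let $M_0=\e\ip{J(\br w)}{J\nabla\pi}_{H^s}$. By \eqref{J}, $|M_0|\le C\|Z\|^2_{H^s}$. Also, both $\e J\pi_t$ and $J(\e(\br w)_t+\nabla\pi)$ are bounded in $H^s$ by $C(\|(w,\vartheta)\|_{H^{s+1}}+\mathsf B)$. Therefore
\[
\dot M_0+\tfrac12\|J\nabla\pi\|^2_{H^s}\le C\bigl(\|(w,\vartheta)\|^2_{H^{s+1}}+\mathsf B^2\bigr).
\]
For $n=1$ we take $\sE=\sE_0+\iota_0M_0$ with $\iota_0$ small.

Let $n=3$, $\tilde\pi=J\pi$ and $\tilde D=JD+\Div g$. Then
\[
\gamma^{-1}\tilde\pi_t+\e^{-1}\tilde D=R_1,\qquad\tilde D_t-\e^{-1}\cA\tilde\pi=\Div R_2+\Div g_t .
\]
Here $R_1$ contains $\e^{-1}(1-J)\Div g$ and $R_2$ contains $-\e^{-1}[J,\bt]\nabla\pi$, so that
\[
\|(R_1,R_2)\|_{H^{s-1}}+\|\tilde\pi\|_{H^{s+1}}+\|\tilde D\|_{H^s}\le C\mathsf B_1,\qquad\mathsf B_1=\|(J\varrho,w,\vartheta)\|_{H^{s+1}}+\mathsf B .
\]
Put $M_1=\ip{\tilde D}{\pa_1\tilde\pi}$. If $s=2$, put also
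\[
M_2=-\ip{\cA\tilde\pi}{\pa_1\tilde D},\qquad M_3=-\ip{\omega^2\nabla\tilde\pi}{\nabla\tilde D}.
\]
We use the identity
\begin{equation}\label{mor}
\ip{\cA h}{\pa_1h}=-\frac12\int\bt'|\nabla h|^2 .
\end{equation}
Since $|\omega'|\le C\chi$, we also have $\ip{\omega^2\nabla h}{\nabla\cA h}\ge c\|\omega\nabla^2h\|^2-C\|\chi\nabla h\|^2$. Up to errors $O(\mathsf B_1^2+\sG\sD)$, it follows that
\begin{gather*}
\dot M_1\le-c\e^{-1}\|\chi\nabla\tilde\pi\|^2,\qquad\dot M_2\le-c\e^{-1}\|\chi\nabla\tilde D\|^2,\\
\dot M_3\le-c\e^{-1}\|\omega\nabla^2\tilde\pi\|^2+C\e^{-1}\|\chi\nabla(\tilde\pi,\tilde D)\|^2 .
\end{gather*}
In the errors, derivatives are moved off $R_1$ and $R_2$ until at most $s-1$ remain. The term $g_t$ is always paired with $\nabla\tilde\pi$ or $\nabla^2\tilde\pi$.

By \eqref{J} we may replace $\tilde\pi$ by $\pi$ in the gain. Moreover $\ddt\|g\|_{H^s}^2\le C\sG^2$. We take
\[
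\sE=\sE_0+\|g\|^2_{H^s}+\iota_0M_0+\iota_1(M_1+M_2+\iota_2M_3),
\]
with $\iota_0$ and $\iota_2$ small and then $\iota_1$ small. Young's inequality absorbs $\sG\sD$.
\end{proof}

\subsection{Traces}

Put $\xi_\sigma=x_1-c_\sigma t/\e$. The next lemma uses weights along characteristics; compare \cite{HLM,LL3}.

\begin{lemma}\label{L:tr}
Let $I\subset(0,\infty)$ be a compact interval. On a fiber with $K=|k|\le1$, let $Y=(\pi,w,\eta)$ satisfy
\[
\gamma^{-1}\pi_t+\e^{-1}\Div(w+g)=R_1,\qquad w_t+\e^{-1}\bt\nabla\pi=R_2,\qquad\eta_t=R_3\qquad\text{on }I .
\]
Assume that $\|Y\|_{L^\infty L^2}$, $\|Y\|_{L^2H^1}$, $\|R\|_{L^2H^{-1}}$ and $\mathsf g=\|g/\chi\|_{L^2L^2}$ are at most $1$. Then, with integrals over $\R\times I$,
\begin{align}
\iint\langle x_1\rangle^{-2}|(\pi,w_1)|^2&\le C_I(\e+K+\mathsf g),\label{ta}\\
\iint\sech\xi_\sigma\,|(w_1-c_\sigma\pi/\gamma,w_\perp,\eta)|^2&\le C_I\e,\label{tb}\\
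\iint\sech\xi_\sigma\,|Y|^2&\le C_I(\e+\e^{1/2}/K).\label{tc}
\end{align}
\end{lemma}

\begin{proof}
With $a=2+\arctan x_1$,
\[
\frac\e\gamma\ddt\ip{a\pi}{w_1}=\frac12\int\Bigl(a'|w_1|^2+\frac{(a\bt)'}\gamma|\pi|^2\Bigr)
\]
up to terms whose time integral is $O(\e+K+\mathsf g)$. This gives \eqref{ta}.

Now let $a(\xi_\sigma)$ satisfy $a'=\sigma\sech\xi_\sigma$ and $a(-\sigma\infty)=0$, and put $e=\frac12(\gamma^{-1}|\pi|^2+\br|w|^2+|\eta|^2)$. Then
\[
\ddt\int ae=\e^{-1}\int a'\bigl(\operatorname{Re}\pi\overline{w_1}-c_\sigma e\bigr)
\]
up to terms with bounded time integral; the term with $g$ is exponentially small. In the right side we may replace $\br$ by $1/\theta_\sigma$, again with an exponentially small error. The bracket then equals
\[
-\frac{\gamma}{2c_\sigma}\bigl(|w_1-c_\sigma\pi/\gamma|^2+|w_\perp|^2\bigr)-\frac{c_\sigma}2|\eta|^2,
\]
which gives \eqref{tb}.

Finally, $\e\ddt\ip{w_\perp\sech\xi_\sigma}{\nabla_\perp\pi}=-K^2\int\bt|\pi|^2\sech\xi_\sigma$ up to two kinds of terms. The first kind has time integral $O(\e K)$. The second is bounded by $CK\|w_\perp\sech\xi_\sigma\|\|Y\|_{H^1}$, and its integral is $O(K\e^{1/2})$ by \eqref{tb}. This proves \eqref{tc}.
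\end{proof}

\section{Background estimates}\label{s:bg}

Let $y$ be the mass coordinate. Let $(V,U,\Theta)$ be $(1/\rho_b,u_b,\theta_b)$ at the particle position $\mathsf x(y,t)$, so that $\mathsf x_y=V$ and $\mathsf x_t=U$. Define $(\bar V,\bar U,\bar V)$ and $\bar{\mathsf x}$ from the contact wave in the same way; then $\bar U=d\bar V_y/\bar V$. Put
\[
\su=\bigl(V-\bar V,\ U-\bar U,\ c_v(\Theta-\bar V)+\tfrac12U^2\bigr).
\]
We quote the following facts from \cite{LL1}, as restated in \cite[Lemmas~2.1--2.3 and~2.5]{LL3}.

\begin{lemma}[Imported asymptotics]\label{L:imp}
We have $\su(1)\in L^1$ and $\su\in C([1,\infty);H^2)$. For $t>1$, $\su$ is continuous in $H^3$ and $(\su_2,\su_3)\in L^2_{\rm loc}H^4$. For large $t$, $|\su_y|\le Ct^{-1/2}$, and uniformly in $y$
\begin{equation}\label{asy}
\su=h_*\bar V_y\,(1,0,c_v)+\sum_{\sigma=\pm}\mathsf a_\sigma\,(-1,s_\sigma,1)+o(t^{-1/2}).
\end{equation}
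Here $h_*$ is a constant and $s_\sigma=c_\sigma/\theta_\sigma$. The function $\mathsf w=\frac{\gamma+1}{2\theta_\sigma}s_\sigma\mathsf a_\sigma$ is a self-similar Hopf--Cole solution of finite mass of
\[
\mathsf w_t+(s_\sigma+\mathsf w)\mathsf w_y=\nu_*\theta_\sigma^{-1}\mathsf w_{yy}.
\]
\end{lemma}

After rescaling, define $Z_b=(\varrho_b,v_b,\vartheta_b)$ by
\[
\rho_b=\br e^{\e\varrho_b},\qquad u_b=\bar u+v_b,\qquad\theta_b=\bt e^{\e\vartheta_b}.
\]

\begin{lemma}\label{L:bg}
After decreasing $\delta_0(A)$, the background rescaled by any large $S$ satisfies
\begin{equation}\label{H1}
\sup_{[1,2]}\|Z_b\|^2_{H^3}+\int_1^2\Bigl(\|v_b\|^2_{H^4}+\e^{-1}\|\langle x_1\rangle^{-1}(\pi_b,v_b)\|^2_{H^3}\Bigr)\dd t\le C .
\end{equation}
Moreover, uniformly on $\R\times[1,2]$ as $S\to\infty$,
\begin{equation}\label{H2}
(v_b,\pi_b)=\frac2{\gamma+1}\sum_\sigma\Bigl(1,\frac\gamma{c_\sigma}\Bigr)W_\sigma(\xi_\sigma,t)+o(1),\qquad|\eta_b|\le C\langle x_1\rangle^{-1}+o(1).
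\end{equation}
Here $W_\sigma=-2\nu_*\theta_\sigma\pa_\xi\log\varphi_\sigma$, and $\varphi_\sigma(\xi/\sqrt t)$ is a solution of $\varphi_t=\nu_*\theta_\sigma\varphi_{\xi\xi}$ between two positive constants.
\end{lemma}

\begin{proof}
Put $\alpha=1/\bar V$ and $\su_P=\su_3/c_v-\su_1$. The conservation laws read
\begin{equation}\label{lag}
\begin{gathered}
\pa_t\su_1=\pa_y\su_2,\qquad\pa_t\su_2+\pa_y(\alpha\su_P)=\pa_y(\nu\alpha\pa_y\su_2+\mathcal F_2),\\
\pa_t\su_3+\pa_y\su_2=\pa_y(\kappa c_v^{-1}\alpha\pa_y\su_3+\mathcal F_3).
\end{gathered}
\end{equation}
With $P_b-1=(\su_P-U^2/(2c_v))/V$, the fluxes are
\begin{align*}
\mathcal F_2&=\alpha\su_P-(P_b-1)+\nu\bar U_y/V-d\alpha\bar V_t+\nu(V^{-1}-\alpha)\pa_y\su_2,\\
\mathcal F_3&=-(P_b-1)U+\kappa(V^{-1}-\alpha)(\bar V_y+c_v^{-1}\pa_y\su_3)+(\nu-\kappa c_v^{-1})UU_y/V .
\end{align*}
For large $T$ put $\mathfrak M(t)=\sup_{T\le s\le t}\sum_{j\le3}s^{\frac14+\frac j2}\|\pa_y^j\su(s)\|$. By \eqref{asy},
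\[
\|\mathcal F\|\le Ct^{-3/4}+o(t^{-1/2})\|\su\|+Ct^{-1/2}\|\su_y\|\le t^{-3/4}\bigl(C+o(1)\mathfrak M(t)\bigr)\qquad(t\ge T).
\]

\emph{A primitive in $L^2$.} We use the antiderivative method \cite{HMX,HXY} after removing a free wave. Let $\mathsf h$ solve \eqref{lag} without viscous terms and without $\mathcal F$, with $\alpha$ replaced by $\alpha_0=1/\theta_{\operatorname{sign}y}$, and with $\mathsf h(1)=\su(1)$. Then $\mathsf h_1+\mathsf h_3$ is constant in time. The pair $(\mathsf h_2,\mathsf h_P)$ consists of travelling waves, each reflected and transmitted at most once at $y=0$. Thus
\[
\sup_t\|\mathsf h(t)\|_{L^1}+\sup_y\int_1^\infty|\mathsf h_P(y,t)|\dd t\le C\|\su(1)\|_{L^1}.
\]
Let $\Gamma_t$ be the heat kernel and $\su^f=\Gamma_t*\mathsf h(t)$, so that $\|\pa_y^j\su^f\|\le Ct^{-\frac14-\frac j2}$. The difference $\su-\su^f$ has a primitive $\sv\in L^2$, which solves
\begin{gather*}
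\pa_t\sv_1-\pa_y\sv_2=\mathcal G_1,\qquad\pa_t\sv_2+\alpha\pa_y\sv_P=\nu\alpha\pa_y^2\sv_2+\mathcal G_2,\\
\pa_t\sv_3+\pa_y\sv_2=\kappa c_v^{-1}\alpha\pa_y^2\sv_3+\mathcal G_3 .
\end{gather*}
Here $\mathcal G$ consists of $\mathcal F$, of bounded multiples of $\su^f_y$, and of $\Gamma_t*(\alpha_0\mathsf h_P)-\alpha\,\Gamma_t*\mathsf h_P$. The $L^2$ norm of the last term is at most $Ct^{-1/4}\int e^{-cy^2/t}|\mathsf h_P|\dd y$, whose integral over $[S,2S]$ is at most $CS^{1/4}$.

Test the three equations by $\sv_1$, $\bar V\sv_2$ and $\sv_3/c_v$. The first-order terms cancel, and $|\bar V_t|+|\alpha_{yy}|\le C\delta/t$ with $C$ independent of the planar datum. So $E^2=\int(\sv_1^2+\bar V\sv_2^2+\sv_3^2/c_v)$ satisfies
\[
\dot E\le C\delta t^{-1}E+C\|\mathcal G\|.
\]
Taking $C\delta\le\frac18$, we obtain $t^{-1/4}\|\sv\|\le C_T+\iota_T\mathfrak M(t)$, where $\iota_T\to0$ as $T\to\infty$.

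\emph{Derivatives.} Use $\bar{\mathsf x}$ as the space variable and rescale by $S$. Then
\[
Z=\e^{-1}(-\alpha\su_1,\su_2,\alpha\su_3/c_v),\qquad\text{with $\su$ in the original units,}
\]
solves \eqref{P} with $n=1$, $g=0$ and transport velocity $\bar u$. Lemma~\ref{L:imp} gives $\|Z\|_{L^\infty}+\e\|\pa Z\|_{L^\infty}\le C$. By Moser's inequalities and the formulas for $\mathcal F$,
\[
\|G_1\|_{H^3}+\|(G_2,G_3)\|_{H^2}\le C\bigl(1+\|Z\|_{H^3}+\e\sD\bigr).
\]
Lemma~\ref{L:en} and \eqref{int} give $\dot\sE+\Lambda\sE+c\sD^2\le C_\Lambda(1+\|Z\|^2)$ for any fixed $\Lambda$, once $S$ is large. We fix $\Lambda$ large and iterate over dyadic intervals. This gives
\[
\mathfrak M(t)\le C_T+C\sup_{T\le s\le t}s^{1/4}\|\su(s)\|,
\]
with $C$ independent of $T$. Now $\|\su\|\le\|\su^f\|+(\|\sv\|\|\sv_{yy}\|)^{1/2}$. Hence $\mathfrak M$ is bounded if $T$ is fixed large. It follows that $\sup\|Z\|_{H^3}+\|\sD\|_{L^2(1,2)}\le C$.

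Put $\mathcal H(\pi,w)=(\gamma\pa w,\bt\pa\pi)$ and $\tilde Y=J(\pi,w)$. Then $\tilde Y$ is bounded in $L^\infty H^3\cap L^2H^4$, and $\tilde Y_t+\e^{-1}\mathcal H\tilde Y$ is bounded in $L^2H^2$. Apply \eqref{ta} with $K=\mathsf g=0$ to $\mathcal H^j\tilde Y$, $0\le j\le3$. With \eqref{J} this gives
\[
\int_1^2\|\langle x\rangle^{-1}(\pi,w)\|^2_{H^3}\dd t\le C\e .
\]

\emph{Eulerian variables.} In the original units, $\mathsf s=\mathsf x-\bar{\mathsf x}$ differs by a constant from $\sv_1+\int_{-\infty}^y\su_1^f$, since both have derivatives $(\pa_y,\pa_t)=(\su_1,\su_2)$. Hence $\mathsf s$ is bounded. After rescaling, the true position is $\bar{\mathsf x}+\e\mathsf s$, and $\pa\mathsf s=-\varrho$ is bounded in $H^3$.

Composition with this map preserves the bounds above. It changes $\bt$ and $\bar u$ by $O(\e)$ in $H^4$, with Gaussian localization. Also $\e^{-1}\log P_b=\pi+O(\e)$ in $H^3$. This proves \eqref{H1}. Finally, $\mathsf x=\theta_\sigma y+O(1)$ near the diffusion wave of sign $\sigma$, so \eqref{asy} gives \eqref{H2}.
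\end{proof}

\section{Perturbation equations and dyadic estimates}\label{s:eq}

Fix a late starting time $T$. We write the solution of \eqref{NSe} as
\begin{equation}\label{ans}
\rho=\frac{\rho_be^{\e\varrho}}{1+f},\qquad\theta=\theta_b(1+f)e^{\e\vartheta},\qquad\psi=w+d\nabla(\bt f)+g,\qquad g=fv_be_1 .
\end{equation}
The function $f$ vanishes at the original time $T$ and solves
\begin{equation}\label{feq}
D_tf=(1+f)\bigl\{d\Delta(\bt f)-\br\bt'\psi_1+\e d\bt''\eta\bigr\}.
\end{equation}
These definitions are compatible with rescaling if $Z$ scales like a velocity and $f$ like a temperature.

Note that $\e\eta+\log(1+f)$ is determined by $q$. Thus \eqref{feq} is a uniformly parabolic equation for $f$ alone. Put $F=\chi^{-4/3}f$. The contraction principle, based on \eqref{Fest} below, gives a unique solution with $F\in C_tH^3$ and $\nabla F,\langle x_1\rangle F\in L^2_tH^3$, as long as $F$ stays small in $H^3$. The weight $\chi^{4/3}$ leaves room to absorb all polynomial factors in $x_1$.

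Subtracting the background equations gives
\begin{align*}
D_t\varrho+\e^{-1}\Div(w+g)&=d\bt''\eta-\psi_1\varrho_b',\\
D_tw+\e^{-1}\theta\nabla\pi&=\rho^{-1}\cL\psi-dD_t\nabla(\bt f)-\mathcal Be_1,\\
c_vD_t\vartheta+\e^{-1}\Div(w+g)&=\kappa(\mathcal T-\mathcal T_b)+\e(Q/P-Q_b/P_b)-c_v(d\bt''\eta+\psi_1\vartheta_b').
\end{align*}
Here, with $\tilde\theta=\bt(1+f)$, $\tilde\varrho=\varrho_b+\varrho$ and $\tilde\vartheta=\vartheta_b+\vartheta$,
\begin{align*}
\mathcal T&=\e^{-1}(e^{-\e\tilde\varrho}-1)\Delta\tilde\theta+e^{-\e\tilde\varrho}\bigl(\tilde\theta\Delta\tilde\vartheta+2\nabla\tilde\theta\cdot\nabla\tilde\vartheta+\e\tilde\theta|\nabla\tilde\vartheta|^2\bigr),\\
\mathcal B&=\psi_1(u_b'+fv_b')+v_bD_tf-f(\bar u_t+u_b\bar u')\\
&\quad+(1+f)\bigl\{\e^{-1}(e^{\e\vartheta}-1)\theta_b\pi_b'-\nu(e^{-\e\varrho}-1)u_b''/\rho_b\bigr\},
\end{align*}
and $\mathcal T_b$ is the value of $\mathcal T$ at $Z=0$, $f=0$. The term $g$ in \eqref{ans} has removed the singular force $\e^{-1}f\theta_b\pi_b'$ from the momentum equation.

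We eliminate $f_t$ by \eqref{feq} and collect the terms that are nonlinear in $X=(Z,f)$ into $\cN$. This gives
\begin{equation}\label{L}
\begin{aligned}
\varrho_t+u_b\pa_1\varrho+\e^{-1}\Div(w+g)&=d\bt''\eta-w_1\varrho_b'+\cR_\varrho+\cN_\varrho,\\
w_t+u_b\pa_1w+\e^{-1}\bt\nabla\pi-\bt\cL w&=d\nabla(\bt'w_1)-\bt\vartheta_b\nabla\pi\\
&\quad-\{(u_b'-\br\bt'v_b)w_1+\bt\pi_b'\vartheta\}e_1+\cR_w+\cN_w,\\
c_v(\vartheta_t+u_b\pa_1\vartheta)+\e^{-1}\Div(w+g)+\kappa\cA\vartheta&=\kappa(\bt'\pa_1\vartheta-\bt''\varrho)\\
&\quad-c_v(d\bt''\eta+w_1\vartheta_b')+\cR_\vartheta+\cN_\vartheta,\\
(\br f)_t-d\Delta f&=\br'w_1+\br\{\e d\bt''\eta-\br v_b\pa_1(\bt f)+\cN_f\}.
\end{aligned}
\end{equation}
The remainders $\cR$ are linear in $X$. Each of their terms is of one of two kinds. Either it is linear in derivatives of $f$ of order at most three, or it has a factor $\e$ and a coefficient in $L^2(\R)\cap L^\infty(\R)$. For $s=1,2$ define
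\begin{gather*}
\|X\|_s=\|Z\|_{H^s}+\|F\|_{H^{s+1}},\qquad|X|=\|Z\|+\|f\|,\\
\sD_s=\sD+\|\nabla F\|_{H^{s+1}}+\|\langle x_1\rangle F\|_{H^{s+1}},\\
[\cN]_s=\|\cN_\varrho\|_{H^s}+\|(\cN_w,\cN_\vartheta)\|_{H^{s-1}}+\|\chi^{-4/3}\cN_f\|_{H^s}.
\end{gather*}
By \eqref{H1} and \eqref{agm},
\begin{equation}\label{Rb}
\|\cR_\varrho\|_{H^s}+\|(\cR_w,\cR_\vartheta)\|_{H^{s-1}}\le C(\|F\|_{H^{s+2}}+\e\sD_s).
\end{equation}
On a fiber, $\|\cR\|_{L^1}$ has the same bound with $s=1$.

The only nonlinear term in the first row of \eqref{L} is $\cN_\varrho=-\psi\cdot\nabla\varrho$. For $s=2$ we treat it as transport, and replace $\|\cN_\varrho\|_{H^2}$ by $\|\psi\|_{H^3}\|\varrho\|_{H^2}$ in $[\cN]_2$.

\begin{lemma}\label{L:dy}
For each $\iota>0$ there is $T_0$ such that, for $S\ge T_0$, solutions of \eqref{L} satisfy
\begin{align}
\sup_{[1,2]}\|X\|_s+\|\sD_s\|_{L^2(1,2)}&\le C\bigl(\|X(1)\|_s+\|[\cN]_s\|_{L^2(1,2)}\bigr),\label{dy1}\\
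\|X(2)\|_s&\le\iota\|X(1)\|_s+C_\iota\bigl(\sup_{[1,2]}|X|+\|[\cN]_s\|_{L^2(1,2)}\bigr).\label{dy2}
\end{align}
This holds in $\R^3$ for $s=2$, and on each fiber for $s=1$. Estimate \eqref{dy1} also holds on shorter intervals $[1,t]$.
\end{lemma}

\begin{proof}
Write $\chi^{-4/3}=e^{\mathfrak g}$. By \eqref{prof}, $\mathfrak g'=x_1/(3d\bt t)+O(1)$, its derivatives are bounded, and
\[
\mathfrak g_t+d\bt\mathfrak g'^2=-\frac{x_1^2}{18d\bt t^2}+O(1).
\]
The last row of \eqref{L} becomes
\begin{align*}
F_t-d\bt\Delta F+(2d\bt\mathfrak g'+v_b)\pa_1F
&=(\mathfrak g_t+d\bt\mathfrak g'^2+v_b\mathfrak g'+a)F\\
&\quad+e^{\mathfrak g}(-\br\bt'w_1+\e d\bt''\eta+\cN_f),
\end{align*}
where $a$ is a bounded multiplier on $H^3$. We test in $H^{s+1}$ and move one derivative off the source. The negative quadratic potential absorbs $v_b\mathfrak g'F$. Hence
\begin{equation}\label{Fest}
\begin{aligned}
&\ddt\|F\|^2_{H^{s+1}}+c\bigl(\|\nabla F\|_{H^{s+1}}^2+\|\langle x_1\rangle F\|^2_{H^{s+1}}\bigr)\\
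&\qquad\le C\bigl(\|F\|^2_{H^{s+1}}+\|\chi^{1/2}w_1\|^2_{H^s}+\e^2\|Z\|^2_{H^s}+[\cN]_s^2\bigr).
\end{aligned}
\end{equation}

The first three rows of \eqref{L} have the form \eqref{P}. The background momentum equation gives $\e\pa_tv_b=-\theta_b\pi_b'+\e b_1$, with $b_1$ bounded in $L^2_tH^2$. Together with \eqref{H1} and the equation for $f$, this yields
\begin{equation}\label{gb}
\sG^2\le\mathsf b(t)\|F\|^2_{H^{s+1}}+C\e(\sD_s^2+[\cN]_s^2),\qquad\int_1^2\mathsf b\dd t\le C .
\end{equation}
Let $\mathsf Y=\sE+C_1\|F\|^2_{H^{s+1}}\asymp\|X\|_s^2$, with $C_1$ large enough to absorb the first term in \eqref{Rb}. For small $\e$, Lemma~\ref{L:en} gives
\[
\dot{\mathsf Y}+c\sD_s^2\le C(1+\mathsf b)\mathsf Y+C[\cN]_s^2,
\]
and \eqref{dy1} follows. By \eqref{int} and interpolation for $F$, we have $\mathsf Y\le\iota'\sD_s^2+C_{\iota'}|X|^2$ for any $\iota'>0$ and small $\e$. So the left side may be replaced by $\dot{\mathsf Y}+\Lambda\mathsf Y$, with $\Lambda$ as large as we wish, at the cost of $C_\Lambda|X|^2$. This gives \eqref{dy2}.
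\end{proof}

We fix $T_0$ so that \eqref{dy2} holds with a sufficiently small absolute constant $\iota$.

\begin{lemma}\label{L:nl}
If $\|X\|_2$ is small, then $[\cN]_2\le C\e^{-1/2}\|X\|_2\sD_2$. On each fiber with $|k|\le\Lambda$,
\[
[\hat\cN]_1+\|\hat\cN\|_{L^1}\le C_\Lambda\e^{-1/2}\|X\|_2\sD_2,
\]
where the norms on the right are taken over $\R^3$.
\end{lemma}

\begin{proof}
The only nonlinear term with a negative power of $\e$ is $\e^{-1}\bt f\nabla\pi$. It satisfies
\[
\|f\nabla\pi\|_{H^1}\le C\|F\|_{H^2}\|\nabla\pi\|_{H^1_\omega}\le C\e^{1/2}\|X\|_2\sD_2 .
\]
Every other term of $\cN_w$ and $\cN_\vartheta$ is a product of two factors, times a bounded multiplier on $H^1$. One factor is bounded by $\|X\|_2$ in $H^2$ and the other by $\sD_2$ in $H^1$. Alternatively, one factor is bounded by $\|X\|_2$ in $H^1$ and the other by $\sD_2$ in $H^2$, as for $Q(\nabla\psi)$. Since $H^1\cdot H^2\subset H^1$, these terms are at most $C\|X\|_2\sD_2$. Moreover,
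\[
\cN_f=-\psi\cdot\nabla f+f\{d\Delta(\bt f)-\br\bt'\psi_1+\e d\bt''\eta\}.
\]
Each term here has a factor $f$ or $\nabla f$ that carries the weight, and $H^2$ is an algebra. This proves the first estimate.

For the second we apply to the same products the inequalities
\[
\|\widehat{h_1h_2}\|_{L^1}\le C\|h_1\|\|h_2\|,\qquad\|\widehat{h_1h_2}\|_{L^2}\le C\|h_1\|_{H^1}\|h_2\|,
\]
which hold for every $k$ by \eqref{agm}. For $\cN_\varrho$ and $\cN_f$ we apply them also to the $x_1$-derivative.
\end{proof}

\section{Low transverse frequencies}\label{s:low}

In this section \eqref{L} is a linear system on a fiber $k\ne0$, with given sources $\cN$. When rescaling, we normalize so that the $L^2(\R)$ norm of $Z$ is preserved. In the original variables put
\[
N(t)=\|Z\|+\sqrt t\,\|\nabla Z\|+\sum_{j\le2}t^{\frac{j-1}2}\|\nabla^jF\|.
\]
Let $\mathfrak n(S)$ be the $L^2(1,2)$ norm of $[\cN]_1+\|\cN\|_{L^1}$ after rescaling by $S$.

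\begin{proposition}\label{P:lin}
Let $1<p\le2$, $\beta=\frac12(\frac1p-\frac12)$, $t\ge T\ge T_0$ and $|k|\sqrt t\le\Lambda$. Suppose that $N(T)\le\mathfrak d$, that $\mathfrak n(S)\le(T/S)^\beta\mathfrak d$ for $S=2^jT<t$, and that
\begin{equation}\label{dat}
|\ip{Z(T)}\Phi|\le\mathfrak d\bigl(T^\beta\|\Phi\|_{L^{p'}}+\sqrt T\|\nabla\Phi\|\bigr)\qquad\text{for all }\Phi\in H^1 .
\end{equation}
Then $N(t)\le C(T/t)^\beta\mathfrak d$. The constant depends on $\Lambda$ and on a lower bound for $\frac14-\beta$, but not on $k$, $T$ or $t$.
\end{proposition}

\subsection{Test functions}

In the original variables consider the backward problems
\begin{gather}
\pi^*_s+\gamma D^*=\nu_*\cA\pi^*,\qquad D^*_s-\cA\pi^*=\nu_*\cA D^*,\label{adj1}\\
\Psi_s+d\bt'\pa_1\Psi+a\bt\pa_1^2\Psi=0,\qquad a\in\{\mu,d\}.\label{adj2}
\end{gather}
For \eqref{adj1} put $\varphi^*=-\cA^{-1}D^*$, $w^*=\bt\nabla\varphi^*$ and $\Phi=(\pi^*,w^*)$. Then $\Div w^*=D^*$, and differentiating $\cA\varphi^*=-D^*$ gives
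\begin{equation}\label{phis}
\pa_s\nabla\varphi^*+\nabla\pi^*+\nu_*\nabla D^*=\nabla\cA^{-1}\Div(\bt_s\nabla\varphi^*).
\end{equation}
The right side has norm at most $C\|\bt_s\nabla\varphi^*\|$.

\begin{lemma}\label{L:test}
Let $|k|\sqrt t\le1$ and $1\le s\le s_1\le t$.
\begin{enumerate}
\item[(i)] If $\|\Phi(s_1)\|+\sqrt t\|(\nabla\pi^*,D^*)(s_1)\|\le1$, then
\begin{gather*}
\|\Phi(s)\|+t^{\frac14}\|\Phi(s)\|_{L^\infty}+(st)^{\frac14}\|\nabla\Phi(s)\|+\sqrt t\,\|(\nabla\pi^*,\pa_1w_1^*)(s)\|\le C,\\
\int_1^{s_1}\bigl(\|(\nabla^2\pi^*,\nabla D^*)\|^2+s^{-\frac12}\|\chi\nabla\pi^*\|^2\bigr)\dd s\le C/t .
\end{gather*}
\item[(ii)] If $\|\Psi(t)\|+\sqrt t\|\pa_1\Psi(t)\|\le1$, then
\[
\|\Psi(s)\|+t^{\frac14}\|\Psi(s)\|_{L^\infty}+(st)^{\frac14}\|\nabla\Psi(s)\|\le C.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H=\gamma^{-1}\ip{\cA\pi^*}{\pi^*}+\|D^*\|^2$ and $M=\ip{D^*}{\pa_1\pi^*}$. Then
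\[
\dot H=2\nu_*\bigl(\gamma^{-1}\|\cA\pi^*\|^2+\ip{\cA D^*}{D^*}\bigr)+\gamma^{-1}\int\bt_s|\nabla\pi^*|^2 .
\]
By \eqref{mor}, $\dot M=-\frac12\int\bt'|\nabla\pi^*|^2+O(\|\nabla D^*\|\|\nabla^2\pi^*\|)$. We have $\|\nabla^2\pi^*\|\le C(\|\cA\pi^*\|+\|\bt'\nabla\pi^*\|)$. Also $|\bt_s|=|x_1|\bt'/(2s)\le\iota'\bt'+Ce^{-cs}$ for any $\iota'>0$. So for small fixed $\iota$,
\[
\dds(H-\iota M)\ge c\Bigl(\|(\nabla^2\pi^*,\nabla D^*)\|^2+\int\bt'|\nabla\pi^*|^2\Bigr)-Ce^{-cs}H .
\]
This gives $H\le C/t$ and the integral bound.

Next, $\pa_1w^*_1=D^*-\nabla_\perp\cdot w_\perp^*$ and $\|w^*_\perp\|^2_{L^\infty}\le C|k|\|w^*\|^2$. Hence $\|\Phi\|_{L^\infty}^2\le Ct^{-1/2}(1+\|\Phi\|^2)$. The energy $E=\gamma^{-1}\|\pi^*\|^2+\ip{\cA^{-1}D^*}{D^*}\asymp\|\Phi\|^2$ satisfies
\[
\dot E=2\nu_*H-\int\bt_s|\nabla\varphi^*|^2\ge-C(st)^{-1/2}(1+E),
\]
so $E\le C$. Finally, $\|\nabla w^*\|\le C(\|D^*\|+\|\bt'\|\|w^*\|_{L^\infty})$.

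(ii) The maximum principle gives $\|\Psi\|_{L^\infty}\le Ct^{-1/4}$. Hence
\[
-\dds\|\Psi\|^2\le C\int|\bt''||\Psi|^2\le C(st)^{-1/2}.
\]
Test \eqref{adj2} by $\pa_1^2\Psi$ and integrate the term $\int\bt'^2|\pa_1\Psi|^2$ by parts. This gives
\[
-\dds\|\pa_1\Psi\|^2\le C\int(\bt'^4+\bt''^2)|\Psi|^2\le Cs^{-3/2}t^{-1/2}.
\]
Integration in $s$ proves (ii).
\end{proof}

Let $\mathbb P$ be the Leray projection on the fiber, and write $\mathbb P=\operatorname{diag}(0,1,1)+\mathcal K$. The symbol of the self-adjoint operator $\mathcal K$ is $O(|k|/|\xi|)$. Hence
\begin{equation}\label{K}
\|\nabla\mathcal Km\|\le C|k|\|m\|,\qquad\|\mathcal Km\|_{L^\infty}\le C|k|^{1/2}\|m\|,\qquad\|\mathcal Km\|\le C|k|^{1/2}\|m\|_{L^1}.
\end{equation}
Every vector field splits orthogonally in $L^2(\br\dd x_1)$ as
\begin{equation}\label{helm}
v=\bt\nabla\varphi+v^{\rm sol},\qquad\Div v^{\rm sol}=0,\qquad\|v^{\rm sol}\|\le C\|\mathbb P(\br v)\|.
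\end{equation}

\subsection{Contraction at good times}

Call $t$ \emph{$\varsigma$-good} if
\[
T\le\varsigma t,\qquad|k|\sqrt t\le\varsigma,\qquad|k|t^{3/4}\notin[\varsigma,\varsigma^{-1}].
\]

\begin{lemma}\label{L:win}
For every $\iota>0$ there is $\varsigma>0$ with the following property. Let $t$ be $\varsigma$-good, and let the hypotheses of Proposition~\ref{P:lin} hold with $\mathfrak d\le\varsigma(t/T)^\beta$. If $N(s)\le(t/s)^\beta$ for $T\le s\le t$, then
\[
\|Z(t)\|+t^{-1/2}\|f(t)\|\le\iota .
\]
\end{lemma}

\begin{proof}
Fix $L\ge2$. We call $[T,t/L]$ the \emph{early interval} and $[t/L,t]$ the \emph{window}. In the window we rescale by $t$, so that it becomes $[1/L,1]$. The rescaled frequency $K$ then satisfies $K\le\varsigma$, and $K\e^{-1/2}=|k|t^{3/4}$.

The symbol $o(1)$ refers to $\varsigma\to0$ with $L$ fixed; note that $\e\to0$. Constants $C$ are independent of $L$. By \eqref{dy1}, $\sup\|X\|_1+\|\sD_1\|_{L^2}\le C_L$ in the window.

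A function is \emph{negligible at the contact} if it is $o(1)$ in $L^2_tH^1(|x_1|\le\ell)$ for every fixed $\ell$. It is \emph{negligible at the ray $\sigma$} if the same holds on $|\xi_\sigma|\le\ell$.

\medskip
\emph{Step 1: negligible components.} From \eqref{L} we obtain
\begin{equation}\label{LE}
\begin{gathered}
\gamma^{-1}\pi_t+\e^{-1}\Div(w+g)+d\cA\vartheta=E_\pi,\qquad w_t+\e^{-1}\bt\nabla\pi-\bt\cL w=E_w,\\
\eta_t+d\cA\vartheta=E_\eta .
\end{gathered}
\end{equation}
The terms $\bt'\pa_1\eta$ and $\bt''\eta$ cancel in the last equation, and
\begin{equation}\label{Eeta}
E_\eta=-v_b\pa_1\eta-w_1\eta_b'+dc_p^{-1}\bt'\pa_1\pi-d\gamma^{-1}\bt''\pi+\cR_\eta+\cN_\eta .
\end{equation}
Apart from $\cR$ and $\cN$, every term of $E=(E_\pi,E_w,E_\eta)$ has a coefficient in $L^2\cap L^\infty$. So on any rescaled dyadic interval,
\begin{equation}\label{Eb}
\|E\|_{L^1\cap L^2}\le C(\sD_1+\|\cN\|_{L^1\cap L^2}).
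\end{equation}

By \eqref{gb}, Lemma~\ref{L:tr} applies in the window with $\mathsf g\le C_L\e^{1/2}$. We interpolate its conclusions with the bound for $\sD_1$, using \eqref{J} for $\varrho$. It follows that $(\pi,w_1)$ is negligible at the contact, and that $(w_1-c_\sigma\pi/\gamma,w_\perp,\eta)$ is negligible at the ray $\sigma$. By \eqref{H1} and interpolation, the errors in the first formula of \eqref{H2} are $o(1)$ in $W^{1,\infty}$, and $|\eta_b'|\le C\langle x_1\rangle^{-1/2}+o(1)$.

The positive function $f_0=\br\bt'$ solves $(\br f_0)_t=df_0''$. We use the relative entropy identity of \cite{MMP} with $\|f\|_*^2=\int\br|f|^2/f_0=\int|f|^2/\bt'$. If $(\br f)_t-d\Delta f=h$, it reads
\[
\ddt\|f\|_*^2=-2d\int f_0|\nabla(f/f_0)|^2+2\ip h{f/f_0}\le C\|h\|_*\|f\|_* .
\]
For any fixed $L'>2L$, the right side $h$ in \eqref{L} satisfies $\int_{1/L'}^1\|h\|_*\dd s=o(1)$. This follows from the negligibility of $w_1$ and the local decay of $v_b$ in \eqref{H1}. Also $\|f(s)\|_*\le Cs^{3/4}N(s)$. Hence $\|f\|_*\le CL'^{\beta-3/4}+o(1)$ on $[1/L',1]$.

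Since $L'$ is arbitrary, $\|f\|=o(1)$ uniformly on $[1/(2L),1]$. By interpolation, $F=o(1)$ in $L^2H^2$ there. Then \eqref{Fest} and \eqref{Rb} give, in the window,
\begin{equation}\label{fsmall}
\|F\|_{L^\infty H^2}+\|F\|_{L^2H^3}+\|\cR\|_{L^2(L^1\cap L^2)}=o(1).
\end{equation}

\medskip
\emph{Step 2: the acoustic pairing.} Let $\Phi$ solve \eqref{adj1}, with $\pi^*=\pi$ and $D^*=\Div w$ at the final time. Put
\[
\mathcal I=\gamma^{-1}\ip\pi{\pi^*}+\ip{\br w}{w^*}.
\]
We differentiate, using \eqref{LE} and the rescaled forms of \eqref{adj1} and \eqref{phis}. The singular terms cancel, apart from the one with $g$. Since $\curl w^*=\bt'e_1\times\nabla\varphi^*$,
\begin{equation}\label{I}
\dot{\mathcal I}=\ip{E_\pi}{\pi^*}+\ip{\br E_w}{w^*}+\e^{-1}\ip g{\nabla\pi^*}+\mathcal V+O(\|w\|_{H^1}\|\chi w^*\|),
\end{equation}
where
\[
\mathcal V=(\nu-\nu_*)\bigl(\gamma^{-1}\ip\pi{\cA\pi^*}-\ip{\Div w}{D^*}\bigr)-d\ip\eta{\cA\pi^*}.
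\]

Consider an early dyadic interval $[S,2S]$, rescaled by $S$. Lemma~\ref{L:test} gives
\[
\|\Phi\|_{L^\infty}+\|\nabla\Phi\|+\e^{-1/2}\|\chi\nabla\pi^*\|_{L^2L^2}\le C(S/t)^{1/4}.
\]
By \eqref{Eb}, \eqref{gb} and \eqref{dy1}, $\mathcal I$ changes on this interval by at most
\begin{equation}\label{early}
C(S/t)^{1/4}(N(S)+\mathfrak n(S))\le C(S/t)^{1/4-\beta}.
\end{equation}
In the original variables, $\|\Phi(T)\|_{L^{p'}}\le Ct^{-\beta}$ and $\sqrt T\|\nabla\Phi(T)\|\le C(T/t)^{1/4}$. So \eqref{dat} gives $|\mathcal I(T)|\le C\varsigma$. Summing \eqref{early}, we get
\begin{equation}\label{past}
|\mathcal I|\le CL^{\beta-1/4}+o(1)\qquad\text{at the start of the window.}
\end{equation}
This argument applies to every solution of \eqref{adj1} that satisfies the hypothesis of Lemma~\ref{L:test}(i) with $s_1=t/L$.

In the window, $\Phi$ is bounded in $L^\infty H^1\cap L^2H^2$, and Lemma~\ref{L:tr} applies to it. Since $\|w^*_\perp\|^2_{L^\infty}\le CK$, all of $\Phi$ is negligible at the contact. Next,
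\begin{gather*}
\e\dds\ip\pi{D^*}=\ip\pi{\cA\pi^*}-\gamma\ip{\Div(w+g)}{D^*},\qquad\e\dds\ip\eta{D^*}=\ip\eta{\cA\pi^*},
\end{gather*}
up to terms that are $O(\e)$ in $L^1_s$. Hence $\int\mathcal V\dd s=o(1)$.

By \eqref{fsmall}, the terms of \eqref{I} with $g$, $\cR$ or $\cN$ also contribute $o(1)$. So does every term whose coefficient decays away from the contact or is uniformly $o(1)$. By \eqref{H2}, there remain only the terms whose coefficients are $W_\sigma$ or $\pa_\xi W_\sigma$.

If $K\e^{-1/2}\ge\varsigma^{-1}$, then $\Phi$ is negligible at both rays by \eqref{tc}. In this case $\mathcal I$ changes by $o(1)$ in the window, so $|\mathcal I(1)|\le CL^{\beta-1/4}+o(1)$.

\medskip
\emph{Step 3: the resonance.} Suppose that $K\e^{-1/2}\le\varsigma$. Put $z_\sigma=\frac12(w_1+c_\sigma\pi/\gamma)$, and define $z^*_\sigma$ from $\Phi$ in the same way. At the ray $\sigma$, up to negligible functions,
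\[
w=z_\sigma e_1,\qquad\pi=\gamma z_\sigma/c_\sigma,\qquad\vartheta=\pi/c_p,
\]
and likewise for $\Phi$. Let $v_\sigma=\frac2{\gamma+1}W_\sigma$. By \eqref{L}, the remaining terms equal $-\pa_1(v_\sigma z_\sigma)$ in the equation for $c_\sigma\pi/\gamma$. They equal $-\gamma\pa_1(v_\sigma z_\sigma)$ in the equation for $w_1$. Therefore
\begin{equation}\label{res}
\dot{\mathcal I}=\sum_\sigma\frac2{\theta_\sigma}\ip{z_\sigma}{W_\sigma\pa_1z^*_\sigma}
\end{equation}
up to terms with integral $o(1)$.

Fix $\sigma$, use the variable $\xi=\xi_\sigma$, put $a=\nu_*\theta_\sigma$, and omit the index $\sigma$. The same calculation gives
\[
z_s+(Wz)_\xi-az_{\xi\xi}=-\frac{c}{2\e}\nabla_\perp\cdot w_\perp+\mathcal E,
\]
where $\mathcal E/\cosh\xi=o(1)$ in $L^2H^{-1}$. Let $\Psi$ solve
\[
\Psi_s+W\Psi_\xi+a\Psi_{\xi\xi}=-Wz^*_\xi,\qquad\Psi(1)=0 .
\]
The source has Gaussian decay, so $\|\Psi\cosh\xi\|_{H^1}\le C_L$ in the window. By \eqref{tb}, the term with $w_\perp$ contributes at most $C_LK\e^{-1/2}=o(1)$ to $\ip z\Psi$. Hence, by \eqref{res},
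\[
\mathcal I+\sum_\sigma2\theta_\sigma^{-1}\ip{z_\sigma}{\Psi_\sigma}
\]
changes by $o(1)$ in the window.

We need the dependence of $\Psi$ on $L$. With $\varphi$ from Lemma~\ref{L:bg}, the function $h=\Psi_\xi/\varphi$ solves
\[
h_s+ah_{\xi\xi}=-\varphi^{-1}(Wz_\xi^*)_\xi .
\]
We have $|W|+|\varphi_\xi|\le Cs^{-1/2}$, and $\|z^*_\xi\|\le C$ by Lemma~\ref{L:test}. Thus $-\dds\|h\|^2\le Cs^{-1}(1+\|h\|)$, which gives $\|\Psi_\xi\|\le C\log L$. Then $-\dds\|\Psi\|\le Cs^{-1/2}\log L$, so $\|\Psi\|\le C\log L$.

At $s=1/L$,
\[
2\theta_\sigma^{-1}\ip{z_\sigma}{\Psi_\sigma}=\gamma^{-1}\ip\pi{\gamma\Psi_\sigma/c_\sigma}+\ip{\br w}{\Psi_\sigma e_1}+o(1).
\]
By \eqref{helm} and \eqref{K}, the solenoidal part of $\Psi_\sigma e_1$ has norm at most $CK^{1/2}\|\Psi_\sigma\|_{L^1}=o(1)$. Up to $o(1)$, the right side is therefore the pairing $\mathcal I$ for the data $\pi^*=\gamma\Psi_\sigma/c_\sigma$, $D^*=\pa_1\Psi_\sigma$ at the start of the window. These data have size $C\log L$, and \eqref{past} applies to them. In both frequency regimes we conclude that
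\begin{equation}\label{fast}
\|\pi(1)\|^2+\|(w-w^{\rm sol})(1)\|^2\le C\mathcal I(1)\le CL^{\beta-1/4}\log L+o(1).
\end{equation}

\medskip
\emph{Step 4: the solenoidal part.} Let each component of $\Psi$ solve \eqref{adj2} with $a=\mu$ and final value $\mathbb P(\br w)$. Put $E'=E_w+\bar u\pa_1w$. Then
\[
(\br w)_t+\e^{-1}\nabla\pi=\cL w-\pa_1(\br\bar uw)+\br E'.
\]
We differentiate $\ip{\br w}{\mathbb P\Psi}$ on a rescaled dyadic interval or in the window, and denote the rescaled frequency by $K$. The pressure drops out. For the part $\operatorname{diag}(0,1,1)$ of $\mathbb P$, the normal viscosity and the transport cancel by \eqref{adj2}. The part $\mathcal K$ is bounded by \eqref{K}; in $\ip{\mathcal K(\br w)}{\Psi_s}$ we use \eqref{adj2} and integrate by parts once. The result is
\[
\dds\ip{\br w}{\mathbb P\Psi}=\ip{\br E'_\perp}{\Psi_\perp}+O\bigl(K^{1/2}(\|w\|_{H^1}+\|E'\|_{L^1})\bigr).
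\]

On an early interval $K^{1/2}+\|\Psi\|_{L^\infty}\le C(S/t)^{1/4}$, so the bound \eqref{early} holds again. The value at $T$ is $O(\varsigma)$ by \eqref{dat}. By \eqref{L},
\[
E'_\perp=-v_b\pa_1w_\perp+d\bt'\nabla_\perp w_1-\bt\vartheta_b\nabla_\perp\pi+(\cR_w+\cN_w)_\perp .
\]
This is $o(1)$ in $L^2L^2$ in the window, by \eqref{H2} and Step 1. Hence
\[
\|\mathbb P(\br w)(1)\|^2\le CL^{\beta-1/4}+o(1).
\]

\medskip
\emph{Step 5: the entropy.} Let $\Psi$ solve \eqref{adj2} with $a=d$ and final value $\eta$. Then
\[
\dds\ip\eta\Psi=\ip{E_\eta}\Psi-dc_p^{-1}\ip{\cA\pi}\Psi-dK^2\ip{\bt\eta}\Psi .
\]
The early intervals and the value at $T$ are treated as before, by Lemma~\ref{L:test}(ii). In the window, $E_\eta=o(1)$ in $L^2L^2$ by \eqref{Eeta} and Step 1. Moreover, $\ip{\cA\pi}\Psi=\e\dds\ip{\Div w}\Psi$ up to $O(\e)$ in $L^1_s$. Hence
\[
\|\eta(1)\|^2\le CL^{\beta-1/4}+o(1).
\]

Combining \eqref{fsmall}, \eqref{fast}, \eqref{helm} and Steps 4 and 5, we obtain $|X(1)|^2\le CL^{\beta-1/4}\log L+o(1)$. Since $\beta<\frac14$, we can choose $L$ large and then $\varsigma$ small.
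\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lin}]
Let $S_j=2^jT$ and $\mathfrak M_j=\max_{i\le j}2^{i\beta}N(S_i)$. By \eqref{dy1} we always have $\mathfrak M_{j+1}\le C(\mathfrak M_j+\mathfrak d)$.

Suppose that all times in $[S_j,S_{j+1}]$ are $\varsigma$-good and that $\mathfrak d\le\varsigma\mathfrak M_j$. Apply Lemma~\ref{L:win} to a constant multiple of $X$ and insert the result in \eqref{dy2}. This gives
\[
N(S_{j+1})\le\bigl(\tfrac14+C\iota+C\varsigma\bigr)2^{-j\beta}\mathfrak M_j .
\]
For small $\iota$ and $\varsigma$ it follows that $\mathfrak M_{j+1}=\mathfrak M_j$.

The number of dyadic intervals before $t$ that contain a time which is not good is bounded in terms of $\varsigma$ and $\Lambda$ alone. Hence $\mathfrak M_j\le C\mathfrak d$. Estimate \eqref{dy1} covers the times between the $S_j$.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

We take the local theory from \cite[Lemmas~3.1--3.3 and~A.2--A.4]{LL3}. Strong solutions are unique. They continue as long as $\|q\|_{H^2}$ is bounded and $\rho,\theta$ stay bounded away from zero. Moreover, given $T_0$ and $\epsilon_1>0$, there are $T\ge T_0$, $\epsilon_0>0$ and $C$ such that, under \eqref{data}, the solution exists on $[1,T]$ and
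\begin{equation}\label{loc}
\sup_{[1,T]}\|q\|_{H^2}\le C\|q_0\|_{H^2},\qquad T\|q(T)\|_{H^2}\le\epsilon_1 .
\end{equation}
Indeed, Lemmas A.2--A.4 there give $\|q(T)\|^2_{H^2}\le Ce^{-cT}+C_T\epsilon_0^{2/7}$, as in \cite[Section~6]{LL3}. The first bound in \eqref{loc} is Lemma 3.3 there when $\|q_0\|_{H^2}$ is small. Otherwise it follows from $\sup\|q\|_{H^2}\le C(1+\|q_0\|_{H^2})$, which is given by Lemma A.2 and the end of the proof of Lemma A.3.

\begin{proof}[Proof of Theorem~\ref{T1}]
For $t\ge T$ put, with norms over $\R^3$ in the original variables,
\[
\sN(t)=\sum_{j\le2}t^{\frac j2}\|\nabla^jZ\|+\sum_{j\le3}t^{\frac{j-1}2}\|\nabla^jF\|.
\]
Since $f(T)=0$, we have $\sN(T)\le CT\|q(T)\|_{H^2}\le C\epsilon_1$, with $C$ independent of $T$.

\medskip
\emph{The dyadic inequality.} Let $S_j=2^jT$. After rescaling by $S_j$, $\e^{-1/2}\|X\|_2\asymp\sN$. If $\sN(S_j)$ is small, Lemma~\ref{L:nl} allows us to absorb the nonlinear terms in \eqref{dy1}. By continuity, the solution and $f$ extend to $S_{j+1}$, and
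\[
\sN+\e^{-1/2}\|\sD_2\|_{L^2(1,2)}\le C\sN(S_j)\qquad\text{on }[S_j,S_{j+1}].
\]
In \eqref{dy2}, the rescaled frequencies $|k|\ge\Lambda$ contribute at most $C\Lambda^{-1}\|X\|_2$ to $|X|$. Let $N_k$ denote $N$ on the fiber $k$. For a fixed large $\Lambda$ we obtain
\[
\sN(S_{j+1})\le\frac14\sN(S_j)+C\sup_{S_j\le t\le S_{j+1}}\Bigl(\int_{|k|\le\Lambda S_j^{-1/2}}N_k(t)^2\dd k\Bigr)^{1/2}.
\]

In the normalization of Section~\ref{s:low}, Lemma~\ref{L:nl} gives $\mathfrak n(S_i)\le CS_i^{1/2}\sN(S_i)^2$ for these $k$ and all $i\le j$. Let $\mathfrak d_k$ be the least number that bounds $N_k(T)$ and satisfies \eqref{dat}. Proposition~\ref{P:lin} and H\"older's inequality in $k$ give
\begin{equation}\label{main}
\sN(S_{j+1})\le\tfrac14\sN(S_j)+C_\beta\mathfrak D_p\,2^{-3\beta j}+C_\beta\max_{i\le j}2^{-(\frac12+\beta)(j-i)}\sN(S_i)^2,
\end{equation}
where $\mathfrak D_p=T^{-2\beta}\|\mathfrak d_k\|_{L^{p'}(|k|\le\Lambda T^{-1/2})}$. The constant $C_\beta$ is independent of $T$ and is uniform for $0\le\beta\le\frac18$.

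For $p=2$ we have $\beta=0$ and $\mathfrak D_2\le C\sN(T)$. If $\epsilon_1$ is small, induction in \eqref{main} gives global existence and $\sN(t)\le C\sN(T)$ for all $t\ge T$.

\medskip
\emph{The data for $p<2$.} We claim that $\mathfrak D_p\le C\epsilon_p$. Constants in this paragraph may depend on $T$ and on a bound for $\epsilon_p$.

On $[1,T]$, write \eqref{NS} as its linearization at the background plus nonlinear terms. As in Lemma~\ref{L:nl}, for bounded $k$ the nonlinear terms are $O(\|q\|_{H^2}^2)$ on each fiber. This holds in $H^1$ for the density equation and in $L^2$ for the other two. The standard $H^1$ estimate for a transport equation coupled to two parabolic equations, together with \eqref{loc}, gives
\[
\sup_{[1,T]}\|\hat q(\cdot,k)\|_{H^1}\le C\bigl(\|\hat q_0(\cdot,k)\|_{H^1}+\epsilon_p\bigr).
\]
Let $\mathsf U$ be the perturbation of $(\rho,\rho u,c_v\rho\theta+\frac12\rho|u|^2)$. By the conservation laws, $\hat{\mathsf U}(T)-\hat{\mathsf U}(1)$ is the divergence of a function whose $L^2(\R)$ norm obeys the same bound.

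Up to quadratic terms, $\mathsf U(1)=B_1(x_1)q_0$ and $Z(T)=B_2(x_1)\mathsf U(T)$. The matrices $B_i$ are bounded, and $B_i'\in L^2\cap L^\infty$. The quadratic terms are $O(\epsilon_p)$ in $L^1\cap H^1$ on each fiber. Since $\|\nabla(B_2^\top\Phi)\|\le C(\|\nabla\Phi\|+\|\Phi\|_{L^{p'}})$ and $W^{2,p}(\R)\subset H^1(\R)$, it follows that
\[
\mathfrak d_k\le C\bigl(\|\hat q_0(\cdot,k)\|_{W^{2,p}(\R)}+\epsilon_p\bigr).
\]
The inequalities of Minkowski and Hausdorff--Young now prove the claim.

\medskip
\emph{Decay.} Put $Y_j=\max_{i\le j}2^{3\beta i}\sN(S_i)$ and $e_j=\max_{i\le j}2^{-(\frac12-2\beta)(j-i)}\sN(S_i)$. Since $2^{3\beta}<2$, \eqref{main} gives
\[
Y_{j+1}\le\max\bigl\{Y_j,\ (\tfrac12+2C_\beta e_j)Y_j+C\epsilon_p\bigr\}.
\]
For $\beta\le\frac18$ we have $2C_\beta e_j\le\frac14$ if $\epsilon_1$ is small. This fixes $\epsilon_1$ independently of $p$, and gives $Y_j\le C\epsilon_p$.

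If $\beta>\frac18$, then $q_0\in W^{2,4/3}$ by interpolation, and the case $\beta=\frac18$ applies. It shows that $e_j\to0$ geometrically, so $Y_j\le C\epsilon_p$ again. Thus
\[
\sN(t)\le C\epsilon_p\,t^{-3\beta}=C\epsilon_p\,t^{-\frac32(\frac1p-\frac12)}\qquad(t\ge T).
\]
By \eqref{ans}, \eqref{H1} and $\Pi=P_b(e^\pi-1)$, for $j\le2$,
\[
\|\nabla^j(\psi,\Pi)\|+t^{-1/2}\|\nabla^j(\phi,\zeta)\|\le Ct^{-j/2}\sN(t).
\]
The Gagliardo--Nirenberg inequality gives \eqref{R1}--\eqref{R3} for $t\ge T$, and \eqref{loc} covers $t\le T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Write $h_\ell=\ell^{-3/2}h(\cdot/\ell)$, and let $\rho_0=1/\theta_{\operatorname{sign}x_1}$. Fix a divergence-free $\Psi\in C_c^\infty$ and $\varphi\in C_c^\infty$ with $\int_{\R^2}(\Psi_1\varphi)(0,x_\perp)\dd x_\perp\ne0$. Then $\ip{\rho_0\Psi}{\nabla\varphi}\ne0$, because $\rho_0$ jumps at $x_1=0$.

Take $\phi_0=\zeta_0=0$ and $\psi_0=a\Psi_\ell$, with $a$ small and $\ell=\Lambda\sqrt t$. We consider any sequence along which $\Lambda\to\infty$ and $t/\ell\to\infty$. Theorem~\ref{T1} with $p=2$ gives, at each time $s$,
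\[
\|(\psi,\Pi)\|+s^{-\frac12}\|(\phi,\zeta)\|+s^{\frac12}\|\nabla\psi\|+s^{\frac34}\|(\psi,\Pi)\|_{L^\infty}+s^{\frac14}\|\phi\|_{L^\infty}\le Ca .
\]
Also $|u_b|+|P_b-1|\le Cs^{-1/2}$ and $\|u_b\|_{L^2(\R)}\le Cs^{-1/4}$.

Let $m=\rho u-\rho_bu_be_1$, and let $\mathcal E$ be the perturbation of the total energy density. Then $\|\mathcal E\|\le Ca$, and the conservation laws take the form
\[
\phi_s+\Div m=0,\qquad m_s+\nabla\Pi=\Div\mathbb T,\qquad\mathcal E_s+c_p\Div\psi=\kappa\Delta\zeta+\Div\mathbf h,
\]
with $\|(\mathbb T,\mathbf h)\|\le Cas^{-1/2}$. For each $\Phi\in C_c^\infty$ and $s\le t$,
\begin{equation}\label{mm}
|\ip{m-\rho_0\psi}{\Phi_\ell}|\le Ca(\Lambda^{-1/2}+s^{-1/4}).
\end{equation}
If $\Div\Phi=0$, the momentum equation gives, uniformly for $s\le t$,
\begin{equation}\label{mom}
\ip{m(s)}{\Phi_\ell}=a\bigl(\ip{\rho_0\Psi}\Phi+o(1)\bigr).
\end{equation}

Define $v$ by $av_\ell=t^{-1}\int_1^t\psi\dd s$. It is bounded in $L^2$. Testing the energy equation by $h_\ell$, $h\in C_c^\infty$, gives
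\[
|\ip v{\nabla h}|\le C(\ell/t+\Lambda^{-1}+t^{-1/2}).
\]
So every weak limit $v_\infty$ of $v$ is divergence free. By \eqref{mm} and \eqref{mom}, $\rho_0(v_\infty-\Psi)$ is orthogonal to all divergence-free fields. Hence $v_\infty=\Psi$. The mass equation, and \eqref{mom} with $\Phi=\Psi$, now yield
\[
\ip{\phi(t)}{\varphi_\ell}=\frac{at}\ell\bigl(\ip{\rho_0\Psi}{\nabla\varphi}+o(1)\bigr),\qquad\ip{\rho_0\psi(t)}{\Psi_\ell}=a\bigl(\ip{\rho_0\Psi}\Psi+o(1)\bigr).
\]

Since the sequence was arbitrary, there are a fixed $\Lambda$ and a time $t_1$ such that both brackets stay away from zero for all $t\ge t_1$ and all small $a$. By H\"older's inequality,
\[
\min\{\|\psi(t)\|_{L^r},\ t^{-1/2}\|\phi(t)\|_{L^r}\}\ge c\,a\,t^{-\frac32(\frac12-\frac1r)}.
\]
After increasing $t_1$, the same bound holds for $t^{-1/2}\zeta$, by $\Pi=\theta\phi+\rho_b\zeta$ and \eqref{R1}. Finally, $\epsilon_p\le Ca\,t^{\frac32(\frac1p-\frac12)}$. We choose $a$ so that the right side equals $\epsilon$.
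\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Al} T. Alazard, Low Mach number limit of the full Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 180 (2006), 1--73.
\bibitem{DHLX} R. Duan, F. Huang, R. Li and L. Xu, Asymptotic stability of planar entropy wave for 3-d Navier--Stokes equations in Eulerian coordinates, arXiv:2511.15498.
\bibitem{Fo} E. Fouassier, Morrey--Campanato estimates for Helmholtz equations with two unbounded media, arXiv:math/0502290.
\bibitem{HLM} F. Huang, J. Li and A. Matsumura, Asymptotic stability of combination of viscous contact wave with rarefaction waves for one-dimensional compressible Navier--Stokes system, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 89--116.
\bibitem{HLWX} F. Huang, R. Li, X. Wu and L. Xu, Nonlinear stability of planar contact waves for the 3-D compressible Navier--Stokes equations in the whole space, arXiv:2611.09485.
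\bibitem{HMX} F. Huang, A. Matsumura and Z. Xin, Stability of contact discontinuities for the 1-D compressible Navier--Stokes equations, \emph{Arch. Ration. Mech. Anal.} 179 (2006), 55--77.
\bibitem{HW} F. Huang and T. Wang, Stability of superposition of viscous contact wave and rarefaction waves for compressible Navier--Stokes system, \emph{Indiana Univ. Math. J.} 65 (2016), 1833--1875.
\bibitem{HXY} F. Huang, Z. Xin and T. Yang, Contact discontinuity with general perturbations for gas motions, \emph{Adv. Math.} 219 (2008), 1246--1297.
\bibitem{Ka} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Doctoral thesis, Kyoto University, 1983.
\bibitem{LL1} J. Li and Z. Liu, Stability and optimal decay of viscous contact waves under large perturbations, arXiv:2611.11528.
\bibitem{LL3} J. Li and Z. Liu, Asymptotic stability of planar viscous contact waves for the three-dimensional full compressible Navier--Stokes equations in the whole space, arXiv:2611.11530.
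\bibitem{LWX} L. Liu, S. Wang and L. Xu, Optimal decay rates to the contact wave for 1-D compressible Navier--Stokes equations, arXiv:2310.12747.
\bibitem{MS} G. M\'etivier and S. Schochet, The incompressible limit of the non-isentropic Euler equations, \emph{Arch. Ration. Mech. Anal.} 158 (2001), 61--90.
\bibitem{MMP} P. Michel, S. Mischler and B. Perthame, General relative entropy inequality: an illustration on growth models, \emph{J. Math. Pures Appl.} 84 (2005), 1235--1260.
\bibitem{PV} B. Perthame and L. Vega, Morrey--Campanato estimates for Helmholtz equations, \emph{J. Funct. Anal.} 164 (1999), 340--355.
\end{thebibliography}
\end{document}
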